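\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent$\blacktriangleright$ \textit{#1}}
\title{Optimal Dimension-Free Rate for the Clustering Performance\\ of the Empirical Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimension-free minimax rate of $K$-means clustering from $n$ observations. For distributions with a moment of order $q\in(2,\infty]$ bounded by one, this rate is
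\[
\min\big(1,\tfrac{K\log K}{n}\big)^{\min(1/2,\,1-2/q)},
\]
and every optimal quantizer of the empirical measure attains it. The main result is the lower bound. It shows that the factor $\log K$ cannot be removed by any estimator, even on the unit ball, where the best known bounds were $\sqrt{K/n}$ from below and $\sqrt{K\log K/n}$ from above. The proof builds a distribution with very many optimal quantizers from codes on modular curves. The upper bound sharpens the estimate of Liu and Pag\`es for unbounded distributions: for the normal distribution, it replaces $K\log(nK)/\sqrt n$ by $\sqrt{K\log K/n}$.
\end{abstract}

\emph{keywords:} Clustering performance, Empirical measure, Minimax lower bound, Modular curves, Optimal quantization.

\section{Introduction}

$K$-means clustering \cite{Mac} summarizes a finite family of points of $\R^d$ by $K$ centers, chosen to minimize the mean squared distance from a point to its closest center. This is the quadratic optimal quantization problem \cite{GL} for the empirical measure of the family. When the points are drawn from an unknown distribution, one wants to know how well the resulting centers quantize that distribution.

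Let $|\cdot|$ be the Euclidean norm. For a probability measure $\mu$ on $\R^d$ and $q\in[2,\infty]$, set $\sigma_q(\mu)=\inf_{a\in\R^d}\|X-a\|_q$, where $X$ has distribution $\mu$.

\begin{definition}[Distortion and performance]
Assume $\sigma_2(\mu)<\infty$. The distortion and the performance of a quantizer $x=(x_1,\dots,x_K)\in(\R^d)^K$ are
\[
\D_{K,\mu}(x)=\int\min_{1\le k\le K}|\xi-x_k|^2\,\mu(d\xi),\qquad
\mathcal E_{K,\mu}(x)=\D_{K,\mu}(x)-\inf\D_{K,\mu}.
\]
The quantizer is optimal for $\mu$ if $\mathcal E_{K,\mu}(x)=0$.
\end{definition}

Let $X_1,\dots,X_n$ be i.i.d.\ with distribution $\mu$, let $\mu_n=\frac1n\sum_i\delta_{X_i}$, and let $x^{(n)}$ be a measurably chosen optimal quantizer of $\mu_n$. The \emph{clustering performance} is $\E\,\mathcal E_{K,\mu}(x^{(n)})$.

This quantity has a long history. For $\mu$ supported by the unit ball, Biau, Devroye and Lugosi \cite{BDL} bounded it by $12K/\sqrt n$ in every dimension. Liu and Pag\`es \cite[Theorem 4.1]{LP} removed the boundedness assumption and obtained
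\begin{equation}\label{eq:LP}
\E\,\mathcal E_{K,\mu}(x^{(n)})\le\frac{2K}{\sqrt n}\Big[r_{2n}^2+\rho_K(\mu)^2+2r_1\big(r_{2n}+\rho_K(\mu)\big)\Big],
\end{equation}
where $r_n=\|\max_{i\le n}|X_i|\|_2$ and $\rho_K(\mu)$ is the largest norm of a center of an optimal quantizer of $\mu$. This gives the order $K\log(nK)/\sqrt n$ for a normal distribution. Under a moment of order $q$ and for fixed $K$, it gives $n^{2/q-1/2}$. Dimension-dependent bounds under at least four moments appear in \cite{TD,BLHK}. Klochkov, Kroshnin and Zhivotovskiy \cite{KKZ} assume only two moments; they use a robust estimator, and their bounds involve the mass of the lightest optimal cell.

On the unit ball, the dependence on $K$ was lowered to $\sqrt K$, up to logarithms of $n$ and $K$, in \cite{FMN,AC}. Cohen-Addad, Lattanzi and Schwiegelshohn \cite{CLS} then reached $O(\sqrt{K\log K/n})$. In the other direction, Bartlett, Linder and Lugosi \cite{BLL} proved a minimax lower bound of order $\sqrt{K^{1-4/d}/n}$, that is, $\sqrt{K/n}$ in large dimension. To our knowledge this has remained the best lower bound in terms of $K$, leaving a gap of $\sqrt{\log K}$.

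\smallskip
We close this gap, and we do so for every moment condition beyond the second. For $K\ge2$, $n\ge1$ and $q\in(2,\infty]$, set
\[
\Psi_q(n,K)=\min\Big(1,\frac{K\log K}{n}\Big)^{\min(1/2,\;1-2/q)}.
\]
In Section \ref{sec:upper} we prove that, in every dimension,
\begin{equation}\label{eq:introup}
\E\,\mathcal E_{K,\mu}(x^{(n)})\le C_q\,\sigma_q(\mu)^2\,\Psi_q(n,K).
\end{equation}
For bounded support this is the rate of \cite{CLS}; the new point is that four moments suffice for it, and that the range $2<q<4$ is covered. In Section \ref{sec:lower} we prove our main result: there are absolute constants $c,C>0$ such that, if $d\ge CK\log K$,
\begin{equation}\label{eq:introlow}
\inf_{\widehat x}\ \sup_{\mu:\ \sigma_q(\mu)\le1}\E\,\mathcal E_{K,\mu}(\widehat x)\ge c\,\Psi_q(n,K),
\end{equation}
the infimum running over all estimators based on $X_1,\dots,X_n$. In particular, on the unit ball, the number of observations needed to reach a small performance $\epsilon$ in every dimension is of order $K\log K/\epsilon^2$. We do not determine the minimax rate for fixed $d$ and large $K$, and the constant $c$ given by the proof is extremely small.

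As in \cite{BLL}, the lower bound comes from perturbing a measure which has many optimal quantizers. There, the choice of an optimal quantizer amounts to a bounded number of bits per center. We need $\log K$ bits per center, and they must affect the loss of order $\log K$ atoms by a constant amount. The difficulty is that clusters of such a small size must be tighter than all larger clusters. Section \ref{sec:config} constructs a point set with this property.

The construction draws on several known ideas. It starts from the codes on modular curves of Tsfasman, Vl\u adu\c t and Zink \cite{TVZ}, which behave well under coordinatewise multiplication (see \cite{Ran}). Their distance is too small for our purpose. We amplify it with expanders, in the spirit of \cite{ABNNR}, and we use isogeny graphs so that the multiplicative structure survives. The embedding by low-degree tests is related to the short code of \cite{BGHMRS}. Goh and Hatami \cite{GH} recently used towers of number fields in a similar way, to make point-line incidences testable at constant cost.

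We first recall two standard tools.

\subsection{Properties of Centroids and Covering Estimates}

If $S$ is a finite set with positive weights $w$, total weight $w(S)$ and centroid $c_S$, then for every $c\in\R^d$,
\begin{equation}\label{eq:centroid}
\sum_{\xi\in S}w(\xi)|\xi-c|^2=\sum_{\xi\in S}w(\xi)|\xi-c_S|^2+w(S)|c-c_S|^2 .
\end{equation}
Assign each observation to a closest center of $x^{(n)}$. By \eqref{eq:centroid} and optimality, the center of each nonempty cell is the mean of that cell.

\begin{thm*}[Sudakov and dual Sudakov inequalities, {\cite[Section 3.3]{LT}}]
Let $g$ be a standard normal vector in $\R^d$ and let $\eta>0$. There is an absolute constant $C$ such that:
\begin{enumerate}[(i)]
\item a bounded set $S$ is covered by at most $\exp\big(C\eta^{-2}(\E\sup_{c\in S}\langle g,c\rangle)^2\big)$ Euclidean balls of radius $\eta$;
\item for any seminorm $\|\cdot\|$, the Euclidean unit ball is covered by at most $\exp\big(C\eta^{-2}(\E\|g\|)^2\big)$ sets of $\|\cdot\|$-diameter at most $\eta$.
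\end{enumerate}
\end{thm*}

Throughout, $C$ denotes an absolute constant which may change from line to line, $|S|$ is the cardinality of a finite set $S$, and $\nu(f)=\int f\,d\nu$.

\section{Upper Bound for the Empirical Measure}\label{sec:upper}

\begin{theorem}[Upper bound for the clustering performance]\label{thm:upper}
Let $q\in(2,\infty]$. There is a constant $C_q$, depending only on $\min(q,4)$, such that \eqref{eq:introup} holds for all $K\ge2$, $n\ge1$, $d\ge1$ and every $\mu$ with $\sigma_q(\mu)<\infty$.
\end{theorem}

\begin{remark}
For $\mu=\mathcal N(m,\Sigma)$ one has $\sigma_4(\mu)^2\le\sqrt3\,\mathrm{tr}\,\Sigma$. The clustering performance is therefore at most $C\,\mathrm{tr}\,\Sigma\,\sqrt{K\log K/n}$. Neither $r_{2n}$ nor $\rho_K(\mu)$ from \eqref{eq:LP} is needed.
\end{remark}

Since $\sigma_4\le\sigma_q$ for $q\ge4$, we assume $q\in(2,4]$. The proof is a chaining argument, which converges because centroids form a much smaller set than arbitrary centers. We set up the notation and state two lemmas, both proved in Appendix A.

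Fix points $Z_1,Z'_1,\dots,Z_n,Z'_n$, let $\nu$ be their empirical measure, and assume $\nu(|\xi|^q)=1$. Independent uniform signs decide, for each $i$, whether $(X_i,X'_i)$ equals $(Z_i,Z'_i)$ or $(Z'_i,Z_i)$. Let $\mu_n$ and $\mu'_n$ be the empirical measures of $(X_i)$ and $(X'_i)$, and let $\E_\varepsilon$ be the expectation over the signs. The second case of the next lemma is an offset inequality in the style of \cite{LRS}.

\begin{lemma}\label{lem:finite}
Let $h\ge1$ and $\eta>0$. Let $f$ be a function depending on the signs and belonging to a fixed set of at most $e^h$ functions. Assume that $\nu(f^2)\le\eta^2$ for all signs, or that $f\ge0$ and $\mu_n(f^2)\le\eta^2$ for all signs. Then $\E_\varepsilon(\mu_n-\mu'_n)(f)\le3\eta\sqrt{h/n}$.
\end{lemma}

Write $|\xi|_+=\max(1,|\xi|)$ and $u(\xi)=\xi/|\xi|_+$. Let $\widetilde\nu=|\xi|_+^q\,\nu$, a measure of mass at most $2$, and define the seminorms $\|v\|_r=\widetilde\nu(|\langle v,u\rangle|^r)^{1/r}$. For a nonempty subfamily $I$ of the $2n$ points, let $c_I$ be its mean, let $p_I=|I|/n$, and let $R_I^q$ be the average of $|\xi|_+^q$ over $I$. Note that $|c_I|_+\le R_I$. We call $I$ \emph{$L$-regular} if
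\[
R_I\le L|c_I|_+\qquad\text{and}\qquad p_I|c_I|_+^q\ge\frac1{KL^q}.
\]
Let $\mathcal Z_L$ be the set of means of $L$-regular subfamilies. It increases with $L$ and does not depend on the signs.

\begin{lemma}\label{lem:net}
Let $L\ge4$, $\delta\in(0,1)$ and $r=4+\log(KL^4)$. There is a map $c\mapsto c'$ from $\mathcal Z_L$ to itself, taking at most $\exp(CrL/\delta)$ values, such that
\[
\tfrac12|c|_+\le|c'|_+\le2|c|_+,\qquad\big||c|-|c'|\big|\le\delta|c|_+,\qquad\|c-c'\|_r\le\delta|c|_+ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
After a translation, $\sigma_q(\mu)=\|X_1\|_q$. For a finite set $\Gamma\subset\R^d$, put
\[
h_c(\xi)=|c|^2-2\langle c,\xi\rangle,\qquad F_\Gamma=\min_{c\in\Gamma}h_c .
\]

\step{Step 1: Symmetrization and truncation.}
Let $\Gamma$ be the set of centers of the nonempty cells of $x^{(n)}$, and let $\mu'_n$ be the empirical measure of an independent sample. Since $\E\,\D_{K,\mu_n}(x^{(n)})\le\inf\D_{K,\mu}$, we have
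\[
\E\,\mathcal E_{K,\mu}(x^{(n)})\le\E\,(\mu'_n-\mu_n)(F_\Gamma).
\]
Exchange $X_i$ and $X'_i$ at random and condition on the $2n$ points. By homogeneity, and because $\E\,\nu(|\xi|^q)^{2/q}\le\sigma_q(\mu)^2$, it suffices to prove
\begin{equation}\label{eq:goal}
\E_\varepsilon(\mu'_n-\mu_n)(F_\Gamma)\le C_q\Psi_q(n,K)\qquad\text{when }\nu(|\xi|^q)=1 .
\end{equation}

The cells satisfy $\sum_Ip_IR_I^q\le4$. Those with $R_I>4$ have total mass at most $1/4$, and those with $p_I<1/(16K)$ have total mass at most $1/16$. Hence some cell is $4$-regular and has a center $c_0$ with $|c_0|\le4$. As in \cite{KKZ}, one center of small norm controls the whole loss: if $\Gamma'$ contains a point of norm at most $8$, then
\begin{equation}\label{eq:near}
|F_{\Gamma'}(\xi)|\le C|\xi|_+^2,\qquad\text{and every }c\in\Gamma'\text{ closest to }\xi\text{ satisfies }|c|_+\le10|\xi|_+ .
\end{equation}
This proves \eqref{eq:goal} if $n\le K\log K$. Otherwise, define $\varrho>1$ by $\varrho^q=n/(K\log K)$, so that $\Psi_q(n,K)=\varrho^{2-q}$. By \eqref{eq:near}, the points with $|\xi|>\varrho$ contribute at most $C\varrho^{2-q}$ to \eqref{eq:goal}. From now on we write $\bar F_{\Gamma'}=F_{\Gamma'}\one_{\{|\xi|\le\varrho\}}$.

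\step{Step 2: Removing the irregular cells.}
Set $\theta=\min(1,2/(q-1))$ and $\kappa=q\theta/2$. Then $\kappa>1$. For $L\ge4$, let $\Gamma_L\subset\Gamma$ be the set of centers of the $L$-regular cells. We claim that
\begin{equation}\label{eq:drop}
\mu_n\big((\bar F_{\Gamma_L}-\bar F_\Gamma)^2\big)\le C\varrho^{4-q}L^{-2\kappa}.
\end{equation}
The difference vanishes on regular cells. On an irregular cell $I$ we have $0\le F_{\Gamma_L}-F_\Gamma\le\Delta:=h_{c_0}-h_{c_I}$. The average of $\Delta$ over $I$ is $|c_I-c_0|^2\le25|c_I|_+^2$. For $\xi\in I$, we also have $\Delta\le C|\xi|_+|c_I|_+$ and $|c_I|_+\le10|\xi|_+$. Since $2-\theta\ge\theta(q-2)$, it follows that, for $\xi\in I$ with $|\xi|\le\varrho$,
\[
\Delta^2\le C\big(\Delta|c_I|_+^{q-2}\big)^\theta|\xi|_+^{4-q\theta}\le C\varrho^{4-q}\big(\Delta|c_I|_+^{q-2}\big)^\theta\big(|\xi|_+^q\big)^{1-\theta}.
\]
By H\"older's inequality, the left side of \eqref{eq:drop} is at most $C\varrho^{4-q}\big(\sum_{I\text{ irregular}}p_I|c_I|_+^q\big)^\theta$. By the definition of regularity, this sum is at most $L^{-q}\sum_Ip_IR_I^q+L^{-q}\le5L^{-q}$. This proves \eqref{eq:drop}.

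\step{Step 3: Rounding the centers.}
Let $\Gamma_1\subset\mathcal Z_L$ have at most $K$ points, including $c_0$, and let $\Gamma'_1$ be its image under the map of Lemma \ref{lem:net}. By \eqref{eq:near}, if $c$ is closest to $\xi$ in $\Gamma_1$, or if $c'$ is closest to $\xi$ in $\Gamma'_1$, then $|c|_+\le20|\xi|_+$. Hence
\[
|F_{\Gamma_1}-F_{\Gamma'_1}|(\xi)\le C|\xi|_+^2\Big(\delta+\max_{c\in\Gamma_1}\frac{|\langle c-c',u(\xi)\rangle|}{|c|_+}\Big).
\]
The maximum has norm at most $K^{1/r}\delta\le e\delta$ in $L^r(\widetilde\nu)$. Since $|\xi|_+^4\le\varrho^{4-q}|\xi|_+^q$ for $|\xi|\le\varrho$, we obtain
\begin{equation}\label{eq:round}
\nu\big((\bar F_{\Gamma_1}-\bar F_{\Gamma'_1})^2\big)\le C\varrho^{4-q}\delta^2 .
\end{equation}

\step{Step 4: Chaining.}
For $j\ge2$, let $\pi_j$ be the map of Lemma \ref{lem:net} with $L=2^j$ and $\delta=2^{-\kappa j}$. Put
\[
f_j=\bar F_{\pi_j(\Gamma_{2^j})},\qquad g_j=\bar F_{\pi_{j+1}(\Gamma_{2^j})}.
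\]
Every cell is $2^j$-regular for large $j$, so \eqref{eq:round} shows that $f_j\to\bar F_\Gamma$ on the support of $\nu$. Thus
\[
(\mu'_n-\mu_n)(\bar F_\Gamma)=(\mu_n-\mu'_n)(-f_2)+\sum_{j\ge2}\big[(\mu_n-\mu'_n)(f_j-g_j)+(\mu_n-\mu'_n)(g_j-f_{j+1})\big].
\]
We have $\nu(f_2^2)\le C\varrho^{4-q}$ by \eqref{eq:near}. The function $g_j-f_{j+1}$ is nonnegative. By \eqref{eq:drop}, \eqref{eq:round} and $\mu_n\le2\nu$,
\[
\nu\big((f_j-g_j)^2\big)+\mu_n\big((g_j-f_{j+1})^2\big)\le C\varrho^{4-q}2^{-2\kappa j}.
\]
The functions of index $j$ lie in a fixed set of at most $\exp(CK2^{(1+\kappa)j}j\log K)$ functions. Lemma \ref{lem:finite} now gives
\[
\E_\varepsilon(\mu'_n-\mu_n)(\bar F_\Gamma)\le C\varrho^{2-q/2}\sqrt{\frac{K\log K}n}\;\sum_{j\ge2}\sqrt j\,2^{(1-\kappa)j/2}=C_q\,\varrho^{2-q}.\qedhere
\]
\end{proof}

\section{A Point Set with Many Optimal Clusters}\label{sec:config}

In this section $\F$ is the field with $Q=169$ elements, $\chi$ is a nontrivial additive character of $\F$, and
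\[
\gamma=\frac1{10Q},\qquad\beta=32\gamma .
\]
We construct unit vectors arranged in $s$ columns. Two vectors of the same column have inner product at most $31\gamma$. On the other hand, many sets with one vector in each column have mean inner product at least $33\gamma$. The total number of vectors is only exponential in $s$.

\subsection{Codes whose cubes have a large distance}

For a subspace $A\subset\F^\Lambda$, let $A_i$ be the span of the coordinatewise products of $i$ elements of $A$.

\begin{proposition}\label{prop:code}
There is an absolute constant $C_0$ such that, for every prime $N\ge C_0$, there exist a set $\Lambda$ with $|\Lambda|\le C_0N$ and a subspace $A\subset\F^\Lambda$ with $\dim A\ge N/12$ having the following property. For $i=1,2,3$, every nonzero element of $A_i$ vanishes on at most $(i/Q+\gamma)|\Lambda|$ points.
\end{proposition}

The proof is given in Appendix B. The fraction $i/Q$ is the one obtained for polynomials of degree $i$ in many variables. The point is to keep it with a length proportional to the dimension. For the usual algebraic-geometric codes of positive rate, the guaranteed fraction is of order $1/\sqrt Q$, which would not be enough here.

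\subsection{An embedding by cubic characters}

For $\omega,c\in\F$, let $S(\omega,c)=\sum_{z\in\F}\chi(\omega z^3+cz)$. This is a real number, as the substitution $z\to-z$ shows. For each $\omega$, choose $c(\omega)$ maximizing $S(\omega,c)^2$.

\begin{lemma}\label{lem:cubic}
One has $\rho:=Q^{-3}\sum_{\omega\in\F}S(\omega,c(\omega))^2\ge33\gamma$.
\end{lemma}

The proof is an elementary moment computation, given in Appendix C. The choice $c(\omega)=0$ would give $\rho<30\gamma$, so the optimization in $c$ is essential.

Let $A$ be as in Proposition \ref{prop:code}, and let $U\subset A$ be any set of $s$ elements; $s$ will be fixed below. Put
\[
B=A_2\times A_3,\qquad V=U\times B .
\]
The sets $\{u\}\times B$ are the \emph{columns} of $V$, and the sets $\{(u,y_2)\}\times A_3$ are its \emph{fibres}. To $p=(u,y_2,y_3)\in V$ we attach the function
\[
\phi(p)(\iota,z,\omega)=\chi\Big(\omega\big(y_3(\iota)+3zy_2(\iota)+3z^2u(\iota)\big)+c(\omega)u(\iota)\Big),\qquad(\iota,z,\omega)\in\Lambda\times\F\times\F .
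\]
It is a unit vector of the complex $L^2$ space of the uniform probability, which we regard as a real Euclidean space. For $a\in A$ and $b=(b_2,b_3)\in B$, define a permutation of $V$ by
\[
g_{a,b}(u,y_2,y_3)=(u,\ y_2+2au+b_2,\ y_3+3ay_2+3a^2u+b_3).
\]

\begin{proposition}\label{prop:embed}
\begin{enumerate}[(i)]
\item If $p\ne p'$ lie in the same column, then $\langle\phi(p),\phi(p')\rangle\le31\gamma$.
\item The points $p_u=(u,u^2,u^3)$ satisfy $|\sum_{u\in U}\phi(p_u)|^2\ge33\gamma s^2$.
\item Each $g_{a,b}$ preserves all the inner products $\langle\phi(p),\phi(p')\rangle$.
\item If $p$ and $p'$ lie in different fibres, the map $(a,b)\mapsto(g_{a,b}(p),g_{a,b}(p'))$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $p-p'=(0,v_2,v_3)$. Averaging over $\omega$ shows that the inner product is the probability that $v_3(\iota)+3zv_2(\iota)=0$. If $v_2=0$, this is at most $3/Q+\gamma=31\gamma$. If $v_2\ne0$, it is at most $(2/Q+\gamma)+1/Q=31\gamma$.

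(ii) Let $\phi_0(\iota,z,\omega)=Q^{-1}S(\omega,c(\omega))\,\chi(-\omega z^3-c(\omega)z)$. Then $|\phi_0|^2=\rho$. Since $u^3+3zu^2+3z^2u=(u+z)^3-z^3$, averaging over $z$ gives $\langle\phi(p_u),\phi_0\rangle=\rho$ for every $u$. The Cauchy--Schwarz inequality and Lemma \ref{lem:cubic} conclude.

(iii) Expanding the definition gives
\[
\phi(g_{a,b}(p))(\iota,z,\omega)=\chi\big(\omega(b_3(\iota)+3zb_2(\iota))\big)\,\phi(p)(\iota,z+a(\iota),\omega).
\]
So $g_{a,b}$ acts by a unitary operator.

(iv) By Proposition \ref{prop:code}, the product of a nonzero element of $A$ and a nonzero element of $A$ or $A_2$ is nonzero. Let $p=(u,y_2,y_3)$ and $p'=(u',y'_2,y'_3)$. If $u\ne u'$, the second coordinates of the images determine $2a(u-u')$. If $u=u'$, the third coordinates determine $3a(y_2-y'_2)$. In both cases they determine $a$, and then $b$.
\end{proof}

\subsection{Disjoint optimal clusters}

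For a nonempty set $T\subset V$, define
\begin{equation}\label{eq:v}
v(T)=\frac1{|T|}\Big|\sum_{p\in T}\phi(p)\Big|^2-\beta(|T|-1),\qquad\lambda=\max_Tv(T).
\end{equation}
We call $T$ an \emph{optimal cluster} if $v(T)=\lambda$. We shall not need to identify the optimal clusters: the maps $g_{a,b}$ produce many of them from a single one. To select disjoint ones we use the following form of the R\"odl nibble \cite{Rod}, proved in Appendix D. See \cite{ABKV} for related results with large edges.

\begin{lemma}\label{lem:nibble}
Let $k\ge2$ and let $\mathcal H$ be a finite family of $k$-element subsets, called edges, of a finite set; repetitions are allowed. Assume that each vertex lies in at most $D$ edges and each pair of vertices in at most $D_2$ edges. Retain the vertices independently with probability $p_0$. If
\[
D\ge300\,k^3D_2\,(e/p_0)^{2k},
\]
then the maximal number of disjoint edges made of retained vertices has expectation at least $p_0|\mathcal H|/(8D)$.
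\end{lemma}

\begin{proposition}\label{prop:pack}
There are absolute constants $c_1,c_2\in(0,1)$ such that the following holds for all large primes $N$ and $s=\lfloor c_1N\rfloor$.
\begin{enumerate}[(i)]
\item Every optimal cluster $T$ satisfies $\gamma s\le\lambda\le|T|\le s/\gamma$.
\item Give independent uniform signs to the points of $V$. There is a family of disjoint optimal clusters, depending on the signs, whose points all have sign $+1$, and whose size is at most $|B|$ and has expectation at least $c_2|B|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Proposition \ref{prop:embed}-(ii) gives $\lambda\ge\gamma s>1$, and clearly $v(T)\le|T|$. By Proposition \ref{prop:embed}-(i), a set contained in one column has $v\le1$. So an optimal cluster $T$ meets at least two columns. Let $T_u$ be its part in the column $u$, and suppose that $T_u$ is nonempty. The inequality $|\xi+\xi'|^2/(m+m')\le|\xi|^2/m+|\xi'|^2/m'$ yields
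\[
v(T)\le v(T\setminus T_u)+1+31\gamma|T_u|-\beta|T_u|\le\lambda+1-\gamma|T_u| .
\]
Hence $|T_u|\le1/\gamma$ for every $u$, and $|T|\le s/\gamma$.

(ii) Fix an optimal cluster $T$. All the sets $g_{a,b}(T)$ are optimal clusters. They all meet the same columns, so at most $|B|$ of them can be disjoint.

Let $G_u$ be the additive subgroup of $A_3$ generated by the differences $y_3-y'_3$ between points of $T_u$ lying in a common fibre. It is generated by at most $1/\gamma$ elements, so $|G_u|\le\Theta:=13^{1/\gamma}$. Call \emph{blocks} the sets $\{(u,y_2)\}\times(y_3+G_u)$. They partition $V$, and each $g_{a,b}$ permutes them. Points of $T$ in different blocks lie in different fibres.

Take the blocks as vertices. For each $(a,b)\in A\times B$, take as an edge the set of blocks meeting $g_{a,b}(T)$. The $|A||B|$ edges have a common size $k$, with $2\le k\le s/\gamma$. If $p$ and $\widetilde p$ lie in the same column, exactly $|A|$ pairs $(a,b)$ satisfy $g_{a,b}(p)=\widetilde p$. So we may take $D=\Theta|A|/\gamma$. By Proposition \ref{prop:embed}-(iv), we may take $D_2=(\Theta/\gamma)^2$.

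A block has only signs $+1$ with probability at least $p_0=2^{-\Theta}$, independently of the other blocks. By an independent thinning, we retain such blocks so that each block is retained with probability exactly $p_0$. Since $|A|\ge Q^{N/12}$ and $k\le c_1N/\gamma$, the condition of Lemma \ref{lem:nibble} holds if $c_1$ is small enough and $N$ is large. A largest disjoint family of sets $g_{a,b}(T)$ with only signs $+1$ therefore has expected size at least $c_2|B|$, where $c_2=\gamma p_0/(8\Theta)$.
\end{proof}

\section{Minimax Lower Bound}\label{sec:lower}

\begin{theorem}[Lower bound for every estimator]\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $q\in(2,\infty]$, $K\ge2$, $n\ge1$ and $d\ge CK\log K$. For every estimator $\widehat x$ with values in $(\R^d)^K$, based on $n$ i.i.d.\ observations, there is a finitely supported distribution $\mu$ with $\|X_1\|_q\le1$ and
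\[
\E\,\mathcal E_{K,\mu}(\widehat x)\ge c\,\Psi_q(n,K).
\]
\end{theorem}

We first reduce the theorem to the construction of a weighted point set. Optimality will be certified by the dual inequality of facility location, as in \cite{JV}.

Consider a finite set $\mathcal X\subset\R^d$ with weights $w(\xi)>0$, thresholds $t(\xi)\in(0,1]$ and total weight $\bar w$. For a nonempty $S\subset\mathcal X$ with weighted centroid $c_S$, put
\[
\val(S)=\sum_{\xi\in S}w(\xi)\big(t(\xi)-|\xi-c_S|^2\big).
\]

\begin{definition}\label{def:config}
Let $\kappa_0\in(0,1]$. We call $(\mathcal X,w,t)$ a $(K,J,\kappa_0)$-configuration if there are $\lambda>0$ and $J$ disjoint pairs $(\xi_j^+,\xi_j^-)$ of points of weight $1$ such that:
\begin{enumerate}[(H1)]
\item $\sum_\xi w(\xi)\big(t(\xi)-|\xi-c|^2\big)_+\le\lambda$ for every $c\in\R^d$;
\item to each $\varepsilon\in\{\pm1\}^J$ one can attach a partition of $\mathcal X$ into $K$ sets $S$ with $\val(S)=\lambda$ such that, writing $\ell_\varepsilon(\xi)=|\xi-c_S|^2$ for $\xi\in S$ and taking $\varepsilon$ uniform,
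\[
\E\sum_{j=1}^J\varepsilon_j\big(\ell_\varepsilon(\xi_j^+)-\ell_\varepsilon(\xi_j^-)\big)\le-\kappa_0J .
\]
\end{enumerate}
\end{definition}

By \eqref{eq:centroid}, the sum in (H1) is at most $\val(S)$, where $S$ is the set of points giving a positive term, whenever this set is nonempty.

\begin{lemma}\label{lem:test}
Given a $(K,J,\kappa_0)$-configuration, let $\delta=\frac{\kappa_0}4\min(1,\sqrt{\bar w/n})$ and
\[
\mu_\varepsilon=\frac1{\bar w}\Big(\sum_\xi w(\xi)\delta_\xi+\delta\sum_{j=1}^J\varepsilon_j\big(\delta_{\xi_j^+}-\delta_{\xi_j^-}\big)\Big).
\]
For every estimator $\widehat x$ there is an $\varepsilon$ such that, under $\mu_\varepsilon$,
\[
\E\,\mathcal E_{K,\mu_\varepsilon}(\widehat x)\ge\frac{\kappa_0^2J}{8\bar w}\min\big(1,\sqrt{\bar w/n}\big).
\]
\end{lemma}

\begin{proof}
Take $\varepsilon$ uniform and put $D_0=\sum_\xi w(\xi)t(\xi)-K\lambda$. Using the centroids of the partition in (H2) as a quantizer gives
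\[
\bar w\,\E\inf\D_{K,\mu_\varepsilon}\le D_0-\delta\kappa_0J .
\]
Let $\widehat\ell(\xi)=\min\big(t(\xi),\min_k|\xi-\widehat x_k|^2\big)$. Applying (H1) to each of the $K$ centers gives $\sum_\xi w(\xi)\widehat\ell(\xi)\ge D_0$. Hence
\[
\bar w\,\D_{K,\mu_\varepsilon}(\widehat x)\ge D_0+\delta\sum_j\varepsilon_jY_j,\qquad Y_j=\widehat\ell(\xi_j^+)-\widehat\ell(\xi_j^-)\in[-1,1].
\]
If $\varepsilon$ and $\varepsilon'$ differ in one coordinate, the Kullback--Leibler divergence between $\mu_\varepsilon$ and $\mu_{\varepsilon'}$ equals $\frac{2\delta}{\bar w}\log\frac{1+\delta}{1-\delta}\le8\delta^2/\bar w$. By Pinsker's inequality, the laws of the two samples are within total variation distance $2\delta\sqrt{n/\bar w}\le\kappa_0/2$. Therefore $|\E\,\varepsilon_jY_j|\le\kappa_0/2$, and the performance averaged over $\varepsilon$ is at least $\delta\kappa_0J/(2\bar w)$.
\end{proof}

\begin{proposition}\label{prop:config}
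There are absolute constants $c,C,\kappa_0>0$ such that, for each $K\ge2$, one can find $J$ and $w_1$, both in $[cK\log K,\,CK\log K]$, with the following property. For every $w_0\ge w_1$ there is a $(K,J,\kappa_0)$-configuration of at most $CK\log K$ points in the ball of radius $3$, in which the origin has weight $w_0$ and the other points have total weight $w_1$.
\end{proposition}

\begin{proof}
\textit{Case (I): $K\ge K_0$, where $K_0$ is a large absolute constant.}

\step{Step 1: The points.}
We use the objects of Section \ref{sec:config}. We have $|V|\le NQ^{2C_0N}\le e^{C_1N}$ for an absolute constant $C_1$. By Bertrand's postulate, we can choose a prime $N$ between $\log K/(4C_1)$ and $\log K/(2C_1)$. Then $|V|\le\sqrt K$, and $s$ is of order $\log K$. Let $\lambda$ be given by \eqref{eq:v}, and set
\[
K_1=K-|V|-1,\qquad m=\Big\lceil\frac{K_1}{c_2|B|}\Big\rceil,\qquad H=\frac{2\lambda}\beta .
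\]
Take $3m$ copies $\phi_i$ of the embedding $\phi$ in mutually orthogonal spaces, indexed by $i\in\{1,\dots,m\}\times\{+,-,0\}$. Take also orthonormal vectors $e_0$, $e_p$, $e'_p$ ($p\in V$), orthogonal to these spaces. The configuration consists of
\[
\begin{array}{llll}
\text{light points}&\xi_{i,p}=2e_0+\sqrt\beta\,e_p+\phi_i(p),&w=1,&t=1,\\[2pt]
\text{heavy points}&\eta_p=2e_0+\sqrt\beta\,e_p+H^{-1/2}e'_p,&w=H,&t=\lambda/H,\\[2pt]
\text{the origin},&&w=w_0,&t=\lambda/w_0 .
\end{array}
\]
The distinguished pairs are $(\xi_{(l,+),p},\xi_{(l,-),p})$ for $l\le m$ and $p\in V$. Their number $J=m|V|=ms|B|$ is of order $sK$, hence of order $K\log K$. Since $1\le H\le Cs\le m$ for large $K$, the weight $w_1=3J+H|V|$ lies in $[3J,4J]$. All thresholds are at most $1$ and all norms are at most $3$.

\step{Step 2: Proof of (H1).}
The origin is at distance at least $2$ from every other point. So no $c$ gives a positive term both to the origin and to another point. As $\val(\{0\})=\lambda$, it remains to show that $\val(S)\le\lambda$ when $0\notin S$.

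Suppose that $S$ contains $a$ heavy points and the light points $\xi_{i,p}$ with $p\in T_i$. Put $r_i=|T_i|$, $r=\sum_ir_i$ and $w(S)=r+aH$. Sums over $i$ run over the indices with $r_i\ge1$. Let $\Pi$ be the sum of $w(\xi)w(\xi')$ over the ordered pairs of points of $S$ having different labels $p$. The components $\sqrt\beta e_p$ contribute $\beta\Pi/w(S)$ to $\sum_Sw(\xi)|\xi-c_S|^2$. The other components contribute $r+a-\big(\sum_i|\sum_{T_i}\phi|^2+aH\big)/w(S)$. Thus
\begin{equation}\label{eq:val}
\val(S)=a(\lambda-1)+\frac1{w(S)}\Big(\sum_i\Big|\sum_{p\in T_i}\phi(p)\Big|^2+aH-\beta\Pi\Big).
\end{equation}
Light points of the same copy have different labels, and so do heavy points. Hence
\[
\Pi\ge\sum_ir_i(r_i-1)+a(a-1)H^2+2H\sum_i\big(ar_i-\min(a,r_i)\big).
\]
If $a=0$, we get $\val(S)\le\sum_i(r_i/r)\,v(T_i)\le\lambda$.

Let $a\ge1$. We have $r_iv(T_i)\le r_i+2\lambda(r_i-1)$, because $v(T_i)=1$ when $r_i=1$ and $v(T_i)\le\lambda$ always. Also $2(ar_i-\min(a,r_i))\ge(a-1)r_i+(r_i-1)$. Since $\beta H=2\lambda$, the bracket in \eqref{eq:val} is at most
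\[
r+aH-2\lambda(a-1)(aH+r)=w(S)\big(1-2\lambda(a-1)\big).
\]
Therefore $\val(S)\le\lambda-(a-1)(\lambda+1)\le\lambda$.

\step{Step 3: Two kinds of sets of value $\lambda$.}
By \eqref{eq:val}, an optimal cluster placed in a single copy has value $\lambda$. The same holds for a set made of $\eta_p$ and of any number $r\ge0$ of light points with the same label $p$; we call it a \emph{default cell}. Indeed, for such a set $\Pi=0$ and the bracket equals $w(S)$. Since the vectors $\phi_i(p)$ and $e'_p$ are orthonormal, each light point of a default cell is at squared distance $1-1/(H+r)$ from its centroid.

\step{Step 4: Proof of (H2).}
The signs $\varepsilon$ are indexed by the pairs $(l,p)$. For each $l$, take in the copy $(l,+)$ the family of clusters given by Proposition \ref{prop:pack}-(ii) for the signs $(\varepsilon_{l,p})_{p\in V}$. Let $Y\le m|B|$ be the total number of these clusters, and keep $\min(Y,K_1)$ of them. As $K_1\le m|B|$,
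\[
\E\min(Y,K_1)\ge\frac{K_1}{m|B|}\,\E Y\ge c_2K_1 .
\]
Proposition \ref{prop:pack}-(ii) also shows that $V$ contains at least $c_2|B|$ disjoint optimal clusters. So the copies $(l,0)$ have room for $K_1$ disjoint optimal clusters, and we use them to bring the total to exactly $K_1$. Put each remaining light point in the default cell of its label, and leave the origin alone. This is a partition into $K_1+|V|+1=K$ sets of value $\lambda$.

If $\xi_j^+$ lies in a default cell, then $\xi_j^-$ lies in the same cell and the pair contributes $0$ to the sum in (H2). On a cluster $T$ kept in a copy $(l,+)$, all signs are $+1$ and $\sum_T\ell_\varepsilon(\xi_j^+)=|T|-\lambda$, while each $\ell_\varepsilon(\xi_j^-)$ is at least $1-1/H$. This cluster therefore contributes at most $-\lambda+|T|/H$. By Proposition \ref{prop:pack}-(i), $|T|/H$ is bounded by an absolute constant and $\lambda\ge\gamma s$, so the contribution is at most $-\gamma s/2$ for large $K$. The expectation in (H2) is thus at most $-c_2\gamma sK_1/2$. Since $J\le CsK_1$, this is at most $-\kappa_0J$ for an absolute constant $\kappa_0>0$.

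\smallskip
\noindent\textit{Case (II): $2\le K<K_0$.} Let $e_0,\dots,e_{K-2}$ be orthonormal. Take the points $\xi^\pm=\pm e_0$ and $2e_1,\dots,2e_{K-2}$, each with $w=t=1$, and the origin with weight $w_0$ and threshold $1/(w_0+1)$. Here $J=1$, $w_1=K$ and $\lambda=1$. The points giving a positive term in (H1) form a singleton, one of the sets $\{0,\xi^\pm\}$, or the empty set. Singletons have value at most $1$ and $\val(\{0,\xi^\pm\})=1$, so (H1) holds. For (H2), group the origin with $\xi^{-\varepsilon}$ and leave the other points alone. The sum equals $-(w_0/(w_0+1))^2\le-1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The configurations of Proposition \ref{prop:config} span a space of dimension at most $CK\log K$, so they can be placed in $\R^d$.

If $q\ge4$ or $n\le w_1$, take $w_0=w_1$ and scale the measures $\mu_\varepsilon$ by $1/3$. They are then supported by the unit ball. Lemma \ref{lem:test} gives a performance of order at least $\min(1,\sqrt{w_1/n})$, which is at least a constant times $\Psi_q(n,K)$.

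If $q<4$ and $n>w_1$, take $w_0=n$. Then $n\le\bar w\le2n$, and Lemma \ref{lem:test} gives a performance at least $\kappa_0^2J/(16n)$. Each $\mu_\varepsilon$ has mass at most $w_1/n$ outside the origin. After a dilation by $\frac13(n/w_1)^{1/q}$, its moment of order $q$ is at most $1$, and the performance is of order at least $(w_1/n)^{1-2/q}$.
\end{proof}

\section{Appendix}

\subsection{Appendix A: Proofs of Lemmas \ref{lem:finite} and \ref{lem:net}}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $t>0$ and let $f$ be a fixed function. The inequality $\cosh(a-b)\le e^{a^2+b^2}$ gives
\[
\E_\varepsilon\exp\big(tn(\mu_n-\mu'_n)(f)-2t^2n\,\nu(f^2)\big)\le1 .
\]
If $a\ge b\ge0$ and $y=a-b$, then $e^{a-b-a^2}+e^{b-a-b^2}\le e^{y-y^2}+e^{-y}\le2$. The last inequality holds because the derivative of the middle expression is $e^{y-y^2}(1-2y-e^{-2y+y^2})\le0$. Hence, for fixed $f\ge0$,
\[
\E_\varepsilon\exp\big(tn(\mu_n-\mu'_n)(f)-t^2n\,\mu_n(f^2)\big)\le1 .
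\]
In either case, sum over the possible values of the random function $f$ and apply Jensen's inequality. This gives $\E_\varepsilon(\mu_n-\mu'_n)(f)\le h/(tn)+2t\eta^2$, and it remains to optimize in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
For an integer $a\ge0$, let $\mathcal Z_{L,a}$ be the set of $c\in\mathcal Z_L$ with $2^a\le|c|_+<2^{a+1}$. We first count the nonempty scales. Put
\[
m_a=2^{a(q-1)}\,\nu\big(|\xi|\one_{\{|\xi|\ge2^{a-1}\}}\big).
\]
Summing a geometric series gives $\sum_am_a\le2^q$. Let $a\ge1$ and let $I$ be $L$-regular with $c_I\in\mathcal Z_{L,a}$. The average of $|\xi|$ over $I$ is at least $2^a$, so that of $|\xi|\one_{\{|\xi|\ge2^{a-1}\}}$ is at least $2^{a-1}$. Thus $m_a\ge p_I2^{aq}/4\ge1/(CKL^q)$. At most $CKL^4$ scales are therefore nonempty.

Now fix $a\ge0$ and let $I$ be $L$-regular with $c_I\in\mathcal Z_{L,a}$. The $\widetilde\nu$-mass of $I$ is $p_IR_I^q/2\ge1/(2KL^q)$. Jensen's inequality, applied first to the uniform measure on $I$ and then to $\widetilde\nu$ normalized on $I$, gives for every $g\in\R^d$
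\[
\langle g,c_I\rangle\le\Big(\frac1{|I|}\sum_{\xi\in I}|\xi|_+^q|\langle g,u(\xi)\rangle|^q\Big)^{1/q}\le R_I\,(2KL^q)^{1/r}\|g\|_r\le CL2^a\|g\|_r .
\]
For a standard normal $g$ we have $\E\|g\|_r\le C\sqrt r$, since $|u|\le1$. By the Sudakov inequality, $\mathcal Z_{L,a}$ is covered by $\exp(CrL/\delta)$ Euclidean balls of radius $2^a\sqrt{L\delta}$. By the dual inequality, each ball is covered by $\exp(CrL/\delta)$ sets of $\|\cdot\|_r$-diameter at most $2^a\delta$. Split each of these sets into at most $C/\delta$ parts on which $|c|$ varies by at most $2^a\delta$. We obtain a partition of $\mathcal Z_L$ into at most $\exp(CrL/\delta)$ parts, and we map each part to one of its elements.
\end{proof}

\subsection{Appendix B: Proof of Proposition \ref{prop:code}}

Let $M>1$ be squarefree and prime to $13$, and put $\psi(M)=\prod_{\ell\mid M}(\ell+1)$. The modular curve $X_0(M)$ over $\F$ is smooth, projective and geometrically irreducible. Its non-cuspidal geometric points classify the pairs $(E,G)$, where $E$ is an elliptic curve and $G$ is a cyclic subgroup of order $M$. Let $\Omega_M$ be the set of points for which $E$ is supersingular. We use the following classical facts; see \cite{DR,KM,TVZ} for (M1) and (M2).

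\begin{enumerate}[(M1)]
\item For $M'\mid M$, the forgetful map $X_0(M)\to X_0(M')$ has degree $\psi(M)/\psi(M')$. For each prime $\ell\mid M$, the Atkin--Lehner map $w_\ell(E,G)=(E/G[\ell],(G+E[\ell])/G[\ell])$ is an involution of $X_0(M)$ which preserves $\Omega_M$. These maps are defined over $\F$. The involutions commute with each other, and $w_\ell$ commutes with the maps that forget primes other than $\ell$. For a prime $N$, the curve $X_0(N)$ has genus at most $(N+1)/12$ and its cusps are rational.
\item In characteristic $13$ there is exactly one supersingular elliptic curve. Its automorphisms are $\pm1$, and it has a model over $\F$ whose Frobenius is multiplication by $-13$. Consequently $|\Omega_M|=\psi(M)$, all points of $\Omega_M$ are $\F$-rational, and the fibres of $\Omega_M\to\Omega_{M'}$ have equal size.
\item Let $\pi_\ell:\Omega_M\to\Omega_{M/\ell}$ be the forgetful map. The pairs $(\pi_\ell j,\pi_\ell w_\ell j)$, $j\in\Omega_M$, are the oriented edges of the $\ell$-isogeny graph on $\Omega_{M/\ell}$. This graph is $(\ell+1)$-regular, its adjacency matrix is symmetric, and all eigenvalues on the orthogonal complement of the constants have modulus at most $2\sqrt\ell$ (Ramanujan property; see \cite{Piz} and \cite[Theorem 1.4]{CL}).
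\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:code}]
\step{Step 1: The code.}
Fix a finite vector space $P$ over $\F_2$ and a number $\ell_0>13$ such that $4/|P|+2/\sqrt{\ell_0}\le\gamma$. For each nonzero linear form $f$ on $P$, fix a prime $\ell_f\ge\ell_0$, all these primes being distinct. These choices are absolute. Let $N$ be a prime larger than all the $\ell_f$, and put $M=N\prod_f\ell_f$ and $\Omega=\Omega_M$. Let $\pi:X_0(M)\to X_0(N)$ be the forgetful map, so that $|\Omega|=(N+1)\deg\pi$. The formula
\[
w_a=\prod_{f:\ f(a)=1}w_{\ell_f},\qquad a\in P,
\]
defines an action of $P$ on $X_0(M)$ and on $\Omega$.

Let $D$ be $\lfloor(N+1)/6\rfloor$ times a cusp of $X_0(N)$, and let $\mathcal L(D)$ be its Riemann--Roch space over $\F$. By the Riemann--Roch theorem, $\dim\mathcal L(D)\ge(N+1)/12$. Put $\Lambda=\Omega\times\F^P$, and let $A$ consist of the functions
\[
(j,t)\longmapsto\sum_{a\in P}t_a\,u(\pi w_aj),\qquad u\in\mathcal L(D).
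\]
A nonzero $u$ has at most $(N+1)/6$ zeros, so it does not vanish on all of $\Omega_N$. Hence $\dim A\ge N/12$. Clearly $|\Lambda|\le C_0N$.

\step{Step 2: One coefficient is often nonzero.}
Let $i\le3$ and let $v\in A_i$ be nonzero. Expand it as
\[
v(j,t)=\sum_\alpha v_\alpha(j)\,t^\alpha,
\]
where $\alpha$ runs over the multisets of $i$ elements of $P$. Each $v_\alpha$ is the restriction to $\Omega$ of a linear combination of rational functions $\prod_{r=1}^iu_r\circ\pi\circ w_{a_r}$, where $(a_r)$ is an ordering of $\alpha$ and $u_r\in\mathcal L(D)$. Moreover,
\begin{equation}\label{eq:equiv}
v_\alpha(w_bj)=v_{\alpha+b}(j)\qquad(b\in P).
\end{equation}
Choose $\alpha$ such that $v_\alpha$ is not identically zero on $\Omega$. By \eqref{eq:equiv}, we may assume that $0\in\alpha$. The poles of $v_\alpha$ are bounded by the divisor $\sum_r(\pi w_{a_r})^*D$, whose degree is at most $3\deg D\deg\pi\le|\Omega|/2$. So the indicator $Y$ of the set $\{v_\alpha\ne0\}$ has mean at least $1/2$ under the uniform probability on $\Omega$.

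\step{Step 3: Its translates are almost uncorrelated.}
The span of $\alpha$ in $P$ has at most $4$ elements. If $b$ lies outside this span, there is a linear form $f$ which vanishes on $\alpha$ and satisfies $f(b)=1$. Write $\ell=\ell_f$. No $w_a$ with $a\in\alpha$ involves $w_\ell$, so (M1) shows that $Y$ is a function of $\pi_\ell j$. Since $w_b$ is the product of $w_\ell$ and of involutions at other primes, $Y\circ w_b$ is a function of $\pi_\ell w_\ell j$. Both are indicators, so (M3) gives
\[
|\mathrm{Cov}(Y,Y\circ w_b)|\le\frac14\cdot\frac{2\sqrt\ell}{\ell+1}\le\frac1{2\sqrt{\ell_0}} .
\]
The average $\bar Y=|P|^{-1}\sum_bY\circ w_b$ therefore has mean at least $1/2$ and variance
\[
\frac1{|P|}\sum_{b\in P}\mathrm{Cov}(Y,Y\circ w_b)\le\frac1{|P|}+\frac1{2\sqrt{\ell_0}}\le\frac\gamma4 .
\]
By Chebyshev's inequality, $\bar Y(j)=0$ for at most a fraction $\gamma$ of the points $j$. For every other $j$, \eqref{eq:equiv} shows that $v(j,\cdot)$ is a nonzero polynomial of degree $i$. By the Schwartz--Zippel lemma, it vanishes on at most a fraction $i/Q$ of $\F^P$.
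\end{proof}

\subsection{Appendix C: Proof of Lemma \ref{lem:cubic}}

\begin{proof}
We have $S(0,0)=Q$. Let $\omega\ne0$. Orthogonality of characters gives $\sum_cS(\omega,c)^2=Q^2$. If $z_1+z_2+z_3+z_4=0$, then $\sum_iz_i^3=-3(z_1+z_2)(z_1+z_3)(z_2+z_3)$, and the three factors are independent linear forms in $(z_1,z_2,z_3)$. Hence
\[
\sum_cS(\omega,c)^4=Q\sum_{y_1,y_2,y_3}\chi(-3\omega y_1y_2y_3)=Q^2(2Q-1).
\]
It follows that $\max_cS(\omega,c)^2\ge2Q-1$.

Next, $Q\equiv1\pmod3$, and $S(\omega,0)$ depends only on the class of $\omega\in\F^*$ modulo cubes. Let $S_1,S_2,S_3$ be its three values. Orthogonality gives $\sum_{\omega\ne0}S(\omega,0)=0$ and $\sum_{\omega\ne0}S(\omega,0)^2=Q(3Q-2)-Q^2$. Thus $S_1+S_2+S_3=0$ and $S_1^2+S_2^2+S_3^2=6Q$. If $S_1$ has the largest modulus, then $S_2S_3\ge0$, so $S_1^2\ge S_2^2+S_3^2$ and $S_1^2\ge3Q$. Altogether,
\[
Q^3\rho\ge Q^2+\frac{Q-1}3\big(3Q+2(2Q-1)\big)=94697>3.3\,Q^2=33\gamma Q^3 .\qedhere
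\]
\end{proof}

\subsection{Appendix D: Proof of Lemma \ref{lem:nibble}}

\begin{proof}
For $t\in[0,1]$, put $p_t=p_0e^{-t}$ and $r_t=1/(2Dp_t^{k-1})$. Put also $\theta=3k^2D_2/(Dp_1^{2k})$, so that $\theta\le1/(100k)$ by assumption.

We define a decreasing Markov process $(\mathcal V_t)_{t\in[0,1]}$, starting from the set of retained vertices. Let $d_t(v)$ be the number of edges which contain $v$ and are contained in $\mathcal V_t$. An edge $f\subset\mathcal V_t$ is \emph{active} if $d_t(v)\le1/r_t$ for all $v\in f$. Each active edge is selected at rate $r_t$, and its vertices are then removed. In addition, each $v\in\mathcal V_t$ is removed alone at rate $1-r_t\cdot\#\{\text{active edges containing }v\}$, which is nonnegative. The selected edges are disjoint, and each vertex is removed at total rate exactly $1$.

A set $S\subset\mathcal V_t$ therefore loses a vertex at a rate between $|S|-\binom{|S|}2D_2r_t$ and $|S|$. Integrating in time, we obtain for $|S|\le3k$
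\begin{equation}\label{eq:indep}
p_t^{|S|}\le\Prob(S\subset\mathcal V_t)\le e^\theta p_t^{|S|}.
\end{equation}

Fix $t$, an edge $f$ and a vertex $v\in f$, and write $p=p_t$. Let $\mathcal H'$ be the family of edges meeting $f$ exactly in $v$. Let $d'$ be the number of those contained in $\mathcal V_t$, and let $m=|\mathcal H'|p^{k-1}\le Dp^{k-1}$. At most $DkD_2$ ordered pairs of edges of $\mathcal H'$ share a vertex other than $v$. Expanding the square and using \eqref{eq:indep},
\[
\E\big[\one_{\{f\subset\mathcal V_t\}}(d'-m)^2\big]\le p^k\big(2(e^\theta-1)m^2+e^\theta DkD_2\big)\le5\theta\,p^k(Dp^{k-1})^2 .
\]
We have $d_t(v)\le d'+kD_2$ and $kD_2\le Dp^{k-1}/2$. So $d_t(v)>1/r_t$ implies $d'-m\ge Dp^{k-1}/2$, and
\[
\Prob\big(f\subset\mathcal V_t,\ d_t(v)>1/r_t\big)\le20\theta p^k\le\frac{p^k}{5k}.
\]
A union bound over $v\in f$ shows that $f$ is active at time $t$ with probability at least $p_t^k/2$. The expected number of selected edges is thus at least
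\[
\int_0^1r_t|\mathcal H|\frac{p_t^k}2\,dt=\frac{|\mathcal H|}{4D}\,p_0(1-e^{-1})\ge\frac{p_0|\mathcal H|}{8D}.\qedhere
\]
\end{proof}

\end{document}
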